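\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\stm}{\setminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\title{Singular integrals on arbitrary regular curves in Carnot groups}
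\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a Carnot group. Among the $1$-dimensional Calder\'on--Zygmund kernels of class $C^{1,1}$ on $\G$, we characterize those whose singular integrals are $L^p$ bounded on every Ahlfors regular curve. The condition is a convex form of annular boundedness. For $-1$-homogeneous kernels it amounts to boundedness on horizontal lines. This answers a question of F\"assler and Orponen about smooth kernels, and for these kernels it removes the $C^{1,\alpha}$ hypothesis from a theorem of Chousionis, Li and Zimmerman.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about singular integral operators (SIOs) of the form
$$
Tf(x)=\int_\Gamma K(y^{-1}x)f(y)\,d\cH^1(y),
$$
where $\Gamma$ is an Ahlfors regular curve in a Carnot group $\G$ and $K$ is a $1$-dimensional Calder\'on--Zygmund (CZ) kernel. We ask which cancellation property of $K$ makes $T$ bounded on all such curves, with no smoothness assumed of $\Gamma$. Precise definitions are collected in Section~\ref{sec-prelim}.

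In Euclidean space, oddness is enough. After the work of Calder\'on \cite{Cal} and of Coifman, McIntosh and Meyer \cite{CMM} on Lipschitz graphs, David \cite{D84,Dbook} proved that smooth odd kernels are bounded on all regular curves. Tolsa \cite{Tolsa} later gave a proof for kernels of class $C^2$.

In the Heisenberg groups the subject begins with Chousionis and Mattila \cite{ChoMat}. Chousionis and Li \cite{ChoLi} found non-negative kernels which are bounded on all regular curves in the first Heisenberg group $\mathbb H$, and with Zimmerman they found such kernels in every Carnot group \cite{CLZtsp}. F\"assler and Orponen \cite{FO} extended David's theorem to smooth kernels on $\mathbb H$ which are odd or horizontally odd. They then asked \cite[Question 1]{FO} whether a smooth $-1$-homogeneous kernel on $\mathbb H$ which is uniformly bounded on horizontal lines (UBHL) must be bounded on regular curves.

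Chousionis, Li and Zimmerman \cite{CLZ} obtained this conclusion for compact $C^{1,\alpha}$ regular curves, in any Carnot group and for any UBHL CZ kernel. For kernels of low regularity, some hypothesis on the curve is needed. In $\mathbb H$, consider the UBHL kernels $K_\alpha(x)=|x_2|^{\alpha/2}\|x\|^{-\alpha-1}$, where $x_2$ is the vertical coordinate. Chousionis, Li and Zhang \cite{CLZh} showed that $K_\alpha$ is unbounded on some regular curve when $0<\alpha<2$, and Zhang \cite{Zhang} extended this to $0<\alpha<4$. So the question has a negative answer if ``smooth'' is taken to mean only the H\"older condition of a CZ kernel. None of these examples is of class $C^{1,1}$, however.

We show that the answer is positive for kernels of class $C^{1,1}$, in every Carnot group. This follows from a characterization which does not assume homogeneity. Call $K$ \emph{admissible} if, with scale invariant bounds, $K$ is Lipschitz and $K(x)+K(x^{-1})$ is $C^{1,1}$ (Definition~\ref{def-adm}). Let $V_1$ be the horizontal layer of $\G$.

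\begin{theorem}\label{main}
Let $K$ be an admissible kernel on a Carnot group $\G$. The following are equivalent.
\begin{enumerate}[(i)]
\item The SIO associated with $K$ is bounded on $L^2(\cH^1|_\Gamma)$ for every regular curve $\Gamma\subset\G$.
\item For every regular curve $\Gamma\subset\G$, every Borel set $E\subset\Gamma$ and every $p\in(1,\infty)$, the maximal SIO associated with $K$ is bounded on $L^p(\cH^1|_E)$. The bound depends only on $\G$, $K$, $p$ and the regularity constant of $\Gamma$.
\item There are two families $(N_r^+)_{r>0}$ and $(N_r^-)_{r>0}$ of norms on $V_1$, uniformly bounded on the unit sphere, such that
\begin{equation}\label{cab}
\pm\int_{r<|h|<R}K(hv)\,dh\le N_r^\pm(v)-N_R^\pm(v)
\end{equation}
for all unit vectors $v\in V_1$ and all $0<r<R$.
\end{enumerate}
\end{theorem}

We call (iii) \emph{convex annular boundedness}. The UBHL condition says only that the integrals in \eqref{cab} are bounded.

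\begin{corollary}\label{cor}
Conclusion (ii) holds for every admissible kernel with $K(-v)=-K(v)$ for $v\in V_1\stm\{0\}$. In particular, it holds for every $-1$-homogeneous kernel $K\in C^{1,1}_{\rm loc}(\G\stm\{0\})$ whose SIO is $L^2$ bounded on each horizontal line.
\end{corollary}

Corollary~\ref{cor} contains the results of \cite{FO} on regular curves, for odd, horizontally odd and non-negative kernels alike, and extends them to all Carnot groups. It asks more of the kernel than \cite{CLZ} does, but neither extra hypothesis in its second statement can be dropped.
\begin{itemize}
\item The class $C^{1,1}$ cannot be replaced by $C^{1,\theta}$ for any $\theta<1$. Indeed, Zhang's kernel $K_{2+2\theta}$ is locally $C^{1,\theta}$.
\item Homogeneity cannot be omitted, even for $C^\infty$ kernels. In every Carnot group other than $\R$, Example~\ref{ex-bad} gives a smooth UBHL kernel which is unbounded on a compact regular curve.
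\end{itemize}

The proof starts with curves whose horizontal velocity $u$ stays in a convex set away from the origin. For these we compare $T1$ with a sum $\sum_j a_j(u_j)$, where $a_j$ is the integral of $K$ over a dyadic annulus in a horizontal line and $u_j$ is the dyadic martingale of $u$. In \cite{CLZ} the curve is replaced by its tangent line, and the $C^{1,\alpha}$ hypothesis makes the errors summable. We instead expand the endpoint map of the curve to second order in a variation norm, using Young's integral \cite{Young} as in rough path theory \cite{Lyons}. The quadratic terms obey a square function estimate in the spirit of Jones \cite{Jones}, and the linear terms are almost orthogonal. Related uses of orthogonality and of Plancherel's theorem appear in \cite{Tolsa} and \cite{MV}. Condition (iii) comes from applying Burkholder's Bellman function method \cite{Burk} to $\sum_ja_j(u_j)$. Finally, David's method of big pieces \cite{Dbook}, carried out in $\G\times\R$, gives all regular curves.

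Section~\ref{sec-prelim} contains definitions, a reformulation of (iii), and examples. Section~\ref{sec-tools} contains the estimates for horizontal curves. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{sec-main}.

The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $\G$, on $K$, and on the fixed parameters of the statement at hand.

\section{Preliminaries}\label{sec-prelim}

\subsection{Carnot groups}
See \cite{BLU,Monti} for the standard facts used in this subsection and the next. Let $\G$ be a Carnot group of step $s$, with stratified Lie algebra $V_1\oplus\dots\oplus V_s$. We identify $\G$ with its Lie algebra by the exponential map and write $x=(x_1,\dots,x_s)$ with $x_i\in V_i$. Then $x^{-1}=-x$, and the dilations are $\delta_rx=(rx_1,\dots,r^sx_s)$. Fix an inner product for which the layers are orthogonal, with norm $|\cdot|$. The gauge
$$
\|x\|=\Big(\sum_{i=1}^s|x_i|^{2s!/i}\Big)^{1/(2s!)}
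$$
is homogeneous, even, smooth away from $0$, and equal to $|\cdot|$ on $V_1$.

Fix also a left-invariant homogeneous metric $d$. Balls $B(x,r)$ are closed, and balls and $\cH^1$ refer to $d$. We have $d(x,0)\simeq\|x\|$, and on each compact set
\begin{equation}\label{compare}
|x-y|\lesssim d(x,y)\lesssim|x-y|^{1/s}.
\end{equation}

\subsection{Curves in Carnot groups}
A closed set $\Gamma\subset\G$ with more than one point is \emph{$1$-regular} with constant $C_0$ if
$$
C_0^{-1}r\le\cH^1(\Gamma\cap B(x,r))\le C_0r\qquad\text{for }x\in\Gamma,\ 0<r\le\diam\Gamma.
$$
A \emph{regular curve} is a path connected $1$-regular set. It may be unbounded. This includes the regular curves of \cite{CLZ} and \cite{FO}.

A map $\gamma$ from an interval to $(\G,d)$ is Lipschitz exactly when it is locally absolutely continuous and its left logarithmic derivative $u$ is a bounded function with values in $V_1$. We call $u$ the \emph{control} of $\gamma$. The Lipschitz constant is comparable to $\|u\|_\infty$. In exponential coordinates,
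\begin{equation}\label{ode}
\gamma'=u+\sum_{m=1}^{s-1}c_m(\ad\gamma)^mu
\end{equation}
with universal constants $c_m$.

For $f\in L^\infty([0,1];V_1)$, let $\cE(f)$ be the endpoint of the curve which starts at $0$ and has control $f$. The first component of $\cE(f)$ is $\int_0^1f$, and $\cE(v)=v$ for a constant $v$. For a function $u$ on $\R$ and $h>0$, write
$$
u^{t,h}(\theta)=u(t-h+h\theta),\qquad\theta\in[0,1].
$$
If $\gamma:\R\to\G$ has control $u$, then translation and dilation give
\begin{equation}\label{Z}
Z_h(t):=\delta_{1/h}\big(\gamma(t-h)^{-1}\gamma(t)\big)=\cE(u^{t,h}).
\end{equation}

\begin{definition}
A Lipschitz map $\gamma:\R\to\G$ is a \emph{$\Lambda$-directed curve} if its control takes values in a compact convex set $D\subset\{v\in V_1:\Lambda^{-1}\le|v|\le\Lambda\}$.
\end{definition}

For such a curve, all the points $Z_h(t)$ lie in a convex set
$$
\Omega_D=\{x\in\G:x_1\in D,\ |x-x_1|\le C(\Lambda)\}.
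$$
This set contains $D$ and lies in a compact subset of $\G\stm\{0\}$ determined by $\Lambda$. Hence $\gamma$ is bi-Lipschitz and $\gamma(\R)$ is a regular curve, with constants depending only on $\Lambda$ and $\G$.

\subsection{Singular integral operators}
Kernels are real valued. Complex kernels can be split into real and imaginary parts. For $K:\G\stm\{0\}\to\R$ put
$$
\tilde K(x)=K(x^{-1}),\qquad S=K+\tilde K,\qquad K^r=r\,K\circ\delta_r,
$$
and define $\tilde K^r$ and $S^r$ in the same way. The kernel is \emph{$-1$-homogeneous} if $K^r=K$ for all $r>0$.

\begin{definition}\label{def-adm}
The kernel $K$ is \emph{admissible} if $S$ is $C^1$ and, on each compact subset of $\G\stm\{0\}$, the functions $K^r$ and $\nabla S^r$ are bounded and Lipschitz, uniformly in $r>0$. The gradient and the Lipschitz condition are Euclidean.
\end{definition}

By scaling and \eqref{compare}, an admissible kernel is a CZ kernel with exponent $1$. That is, $|K(x)|\lesssim d(x,0)^{-1}$ and
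$$
|K(y^{-1}x)-K(y^{-1}x')|+|\tilde K(y^{-1}x)-\tilde K(y^{-1}x')|\lesssim\frac{d(x,x')}{d(x,y)^2}
\qquad\text{if }d(x,x')\le\tfrac12d(x,y).
$$
Let $\mu$ be the restriction of $\cH^1$ to a Borel subset of a $1$-regular set. Define
$$
T_{\mu,\ve}f(x)=\int_{d(x,y)>\ve}K(y^{-1}x)f(y)\,d\mu(y),\qquad T_{\mu,*}f=\sup_{\ve>0}|T_{\mu,\ve}f|.
$$
The SIO is \emph{bounded on $L^2(\mu)$} if the operators $T_{\mu,\ve}$ are bounded there uniformly in $\ve$. We call $T_{\mu,*}$ the \emph{maximal SIO}.

For $v\in V_1\stm\{0\}$, $r,R>0$ and $j\in\Z$, set
$$
A_{r,R}(v)=\int_r^RS(hv)\,dh,\qquad a_j(v)=A_{2^{-j-1},2^{-j}}(v).
$$
For $|v|=1$ and $r<R$, $A_{r,R}(v)$ is the integral in \eqref{cab}. Since $A_{r,R}(v)=\int_{r/R}^1S^R(\lambda v)\,d\lambda$, the functions $A_{r,R}$ with $R/2\le r\le R$ are locally bounded in $C^{1,1}$, uniformly in $r$ and $R$. This applies in particular to the $a_j$.

The kernel is \emph{UBHL} if its SIO is $L^2$ bounded on the horizontal lines $\R v$, uniformly over unit vectors $v\in V_1$. This holds exactly when the $A_{r,R}$ are uniformly bounded on the unit sphere; see \cite[Section 2.3]{CLZ} or Lemma~\ref{T1} below.

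We need a local form of convex annular boundedness. Call a family $(U_r)$ of functions on $V_1\stm\{0\}$ \emph{semiconvex} if every point has a convex neighborhood on which $|U_r|\le C$ and $U_r+C|\cdot|^2$ is convex, with $C$ independent of $r$. Such a family is locally uniformly Lipschitz, because bounded convex functions are. Families locally bounded in $C^{1,1}$ are semiconvex, and so are locally finite sums of semiconvex families. Semiconvexity is also preserved under multiplication by a fixed smooth function $\zeta\ge0$, since $\nabla^2(\zeta U_r)=\zeta\nabla^2U_r+O(1)$ locally in the sense of distributions.

\begin{proposition}\label{semi}
An admissible kernel satisfies condition (iii) of Theorem~\ref{main} if and only if there are semiconvex families $(U_r^\pm)_{r>0}$ such that
\begin{equation}\label{sab}
\pm A_{r,R}\le U_r^\pm-U_R^\pm\quad\text{on }V_1\stm\{0\},\qquad 0<r<R.
\end{equation}
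\end{proposition}

\begin{proof}
Write $\hat v=v/|v|$. A change of variables gives
$$
A_{r,R}(v)=|v|^{-1}A_{r,R}(\hat v)+W_R(v)-W_r(v),
$$
where
$$
W_r(v)=\int_{r/|v|}^rS(hv)\,dh=(1-|v|^{-1})\int_0^1S^r\big((1-\theta)\hat v+\theta v\big)\,d\theta.
$$
The family $(W_r)$ is locally bounded in $C^{1,1}$. So (iii) gives \eqref{sab} with $U_r^\pm(v)=|v|^{-2}N_r^\pm(v)\mp W_r(v)$.

Conversely, assume \eqref{sab}. Since $A_{r,R}$ is even, we may replace $U_r^\pm$ by its even part. For $U=U_r^\pm$ put $N(v)=|v|(C+U(\hat v))$ and $N(0)=0$. These functions satisfy \eqref{cab} for any constant $C$. If $U$ is smooth and $|v|=1$, then $\nabla^2N(v)v=0$, while for $\xi\perp v$,
$$
\nabla^2N(v)[\xi,\xi]=\big(C+U(v)-\langle\nabla U(v),v\rangle\big)|\xi|^2+\nabla^2U(v)[\xi,\xi].
$$
So for $C$ large, independent of $r$, the function $N$ is positive and locally convex away from $0$. By mollification the same holds for nonsmooth $U$. Being also even and $1$-homogeneous, $N$ is convex on every line and is a norm.
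\end{proof}

\subsubsection{Examples}
The first two examples satisfy the hypothesis of Corollary~\ref{cor}, or are dominated by a kernel that does. The third separates condition (iii) from UBHL.

\begin{example}
Suppose that $K$ is smooth and that its horizontal derivatives of each order $m\ge0$ are $O(\|x\|^{-1-m})$. Then $K$ is admissible, because each coordinate derivative is a combination, with polynomial coefficients, of iterated horizontal derivatives. If $K$ is odd, or horizontally odd in the sense that $K(-x_1,x_2,\dots,x_s)=-K(x)$, then $K$ is odd on $V_1$. For $\G=\mathbb H$, Corollary~\ref{cor} thus gives \cite[Theorem 1.5]{FO}. For odd kernels $S=0$, so Lipschitz regularity alone suffices.
\end{example}

\begin{example}
The kernel $W(x)=\sum_{i=2}^s|x_i|^2\|x\|^{-2i-1}$ is smooth, non-negative, $-1$-homogeneous and zero on $V_1$. Hence conclusion (ii) holds for $W$, and by positivity for every Borel kernel with $|K|\lesssim W$. By \eqref{compare} and homogeneity, this covers the vertical Riesz kernels $d(x,x_1)^m/d(x,0)^{m+1}$ for all $m\ge2s$. The exponent in \cite{CLZtsp} was $2s^2$, while $2s$ is the exponent in Li's traveling salesman theorem \cite{Li}. In $\mathbb H$ we recover the range $m\ge4$ of \cite[Theorem 1.7]{FO}, which is optimal by \cite{Zhang}.
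\end{example}

\begin{example}\label{ex-bad}
Let $\dim V_1\ge2$ and fix a unit vector $e\in V_1$. Choose smooth functions $\lambda$ and $\zeta$ on $\R$ with $\lambda(\tau)=0$ for $\tau\le0$, $\lambda(\tau)=\log\tau$ for $\tau\ge2$, $\zeta=0$ on $[0,\frac12]$, and $\zeta(1)=1$. Put $\Phi(\tau,b)=\sin(\lambda(\tau)b^2)$ and
$$
K(x)=\zeta\Big(\frac{|x_1|}{\|x\|}\Big)\frac1{|x_1|}\,\partial_\tau\Phi\Big(\log\frac1{|x_1|},\frac{\langle x_1,e\rangle}{|x_1|}\Big).
$$
All derivatives of $\partial_\tau\Phi$ are bounded on $\R\times[-1,1]$, since $(\log\tau)^m/\tau\to0$ for each $m$. So $K$ is smooth, with scale invariant bounds of all orders, and it has bounded support. For $|v|=1$,
$$
A_{r,1}(v)=2\sin\big(\lambda(\log\tfrac1r)\langle v,e\rangle^2\big).
$$
These functions are bounded, so $K$ is UBHL. They are not equicontinuous on the sphere.

On the other hand, \eqref{cab} implies $|A_{r,1}-A_{R,1}|\le\max_\pm|N_r^\pm-N_R^\pm|$ on the sphere. A bounded family of norms is totally bounded in the uniform metric on the sphere. So (iii) would make $(A_{r,1})_{r>0}$ totally bounded, and hence equicontinuous. Thus (iii) fails. By Theorem~\ref{main} and Remark~\ref{rem-compact}, the SIO is unbounded on some compact regular curve.
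\end{example}

\section{Tools for the proof of Theorem~\ref{main}}\label{sec-tools}

This section contains a Taylor expansion of the endpoint map, the estimates that control its terms, and a big pieces lemma. For $f\in L^1([0,1];V_1)$ let
$$
\|f\|_*=\sup\Big(\sum_i\Big|\int_{P_i}f\Big|^{3/2}\Big)^{2/3},
$$
where the supremum runs over finite partitions of $[0,1]$ into intervals $P_i$. This is the $\frac32$-variation of the primitive of $f$. It is a norm, and $\|f\|_*\le\|f\|_1$.

\begin{proposition}\label{endpoint}
There are finitely many linear maps $P_k(v):V_1\to V_1\oplus\dots\oplus V_s$, $k=0,\dots,k_0$, depending polynomially on $v\in V_1$, with the following property. If $f,g\in L^\infty([0,1];V_1)$ and $v\in V_1$ are bounded by $\Lambda$, then
\begin{gather}
|\cE(f)-\cE(g)|\lesssim\|f-g\|_*,\label{E1}\\
\Big|\cE(f)-v-\sum_kP_k(v)\int_0^1\theta^k(f(\theta)-v)\,d\theta\Big|\lesssim\|f-v\|_*^2.\label{E2}
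\end{gather}
\end{proposition}

\begin{proof}
Write $\|\cdot\|_{[a,b]}$ for the $\frac32$-variation on $[a,b]$. Let $\varphi,\psi$ be real Lipschitz functions on $[0,1]$ which vanish at $0$. The Love--Young inequality \cite{Young} states that
$$
\Big|\int_a^b(\varphi-\varphi(a))\,d\psi\Big|\lesssim\|\varphi\|_{[a,b]}\|\psi\|_{[a,b]}.
$$
Also $\sup|\varphi|\le\|\varphi\|_{[0,1]}$, and $\|\psi\|_{[a,b]}^{3/2}$ is superadditive in $[a,b]$. Therefore
\begin{equation}\label{young}
\|\varphi\psi\|_{[0,1]}+\Big\|\int_0^{\,\cdot}\varphi\,d\psi\Big\|_{[0,1]}\lesssim\|\varphi\|_{[0,1]}\|\psi\|_{[0,1]}.
\end{equation}

Let $z=(z_1,\dots,z_s)$ be the curve from $0$ with control $f$. By \eqref{ode}, $z_1(\theta)=\int_0^\theta f$, and for $i\ge2$,
$$
z_i(\theta)=\sum_{m\ge1}\ \sum_{i_1+\dots+i_m=i-1}c_m\int_0^\theta(\ad z_{i_1})\cdots(\ad z_{i_m})f.
$$
This recursion defines $i$-linear maps $L_i$ with $z_i=L_i(f,\dots,f)$. By \eqref{young} and induction,
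$$
\|L_i(f_1,\dots,f_i)\|_{[0,1]}\lesssim\|f_1\|_*\cdots\|f_i\|_*.
$$
Changing one argument at a time gives \eqref{E1}.

For \eqref{E2}, write $f=v+(f-v)$ in every argument and expand. The terms not containing $f-v$ add up to $\cE(v)=v$. The terms containing it at least twice are $O(\|f-v\|_*^2)$. By the same induction, $L_i(v,\dots,v)(\theta)$ is a polynomial in $(v,\theta)$, and a term containing $f-v$ exactly once has the form
$$
\int_0^\theta P(v,\theta,\theta')(f(\theta')-v)\,d\theta'
$$
with $P$ a matrix valued polynomial. Setting $\theta=1$ and collecting powers of $\theta'$ gives the maps $P_k$.
\end{proof}

For $j\in\Z$, let $E_j$ denote averaging over the dyadic intervals of length $2^{-j}$, which we call the intervals of \emph{generation} $j$. Put $\Delta_j=E_{j+1}-E_j$ and $u_j=E_ju$. For a convolution kernel $\psi$ on $\R$ we write $\psi_h=h^{-1}\psi(\cdot/h)$.

In the next two statements, $u:\R\to D$ is the control of a $\Lambda$-directed curve, and we assume that $w=u-v_0\in L^2(\R)$ for some $v_0\in D$. Each $u_j$ takes values in $D$, by convexity.

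\begin{lemma}\label{linear}
Let $\psi$ be a function of bounded variation on $\R$ supported in $[-1,1]$. Let $\lambda\in[\frac12,1]$ and
$$
\Theta_jf=\psi_{\lambda2^{-j}}*f-\Big(\int\psi\Big)E_jf.
$$
Then $\sum_j\|\Theta_jw\|_2^2\lesssim\|w\|_2^2$. Moreover, if the maps $b_j:D\to V_1$ are uniformly bounded and uniformly Lipschitz, then
$$
\int_0^1\Big|\sum_{j=0}^N\langle b_j(u_j),\Theta_jw\rangle\Big|\,dt\lesssim\|w\|_2+\|w\|_2^2.
$$
The constants are independent of $\lambda$ and $N$.
\end{lemma}

\begin{proof}
We first show that, as operators on $L^2$,
\begin{equation}\label{ao}
\|\Theta_j\Delta_l\|+\|\Delta_l\Theta_j\|\lesssim2^{-|j-l|/2}.
\end{equation}
The adjoint of $\Theta_j$ has the same form as $\Theta_j$, so it is enough to treat the first term. Let $g=\Delta_lf$ and $h=\lambda2^{-j}$.

If $l\ge j$, then $E_jg=0$, and $g=G'$ with $\|G\|_2\le2^{-l}\|g\|_2$. The derivative of $\psi_h$ is a measure of total variation $\lesssim2^j$. Hence $\|\Theta_jg\|_2\lesssim2^{j-l}\|g\|_2$.

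If $l<j$, then $E_jg=g$, so $\Theta_jg=\int\psi_h(\tau)(g(\cdot-\tau)-g)\,d\tau$. Since $g$ is constant on intervals of generation $l+1$, we have $\|g(\cdot-\tau)-g\|_2^2\lesssim2^{l-j}\|g\|_2^2$ for $|\tau|\le2^{-j}$. This proves \eqref{ao}.

Taking a geometric mean in \eqref{ao} gives $\|\Delta_{j+m}\Theta_j\Delta_l\|\lesssim2^{-|m|/4}2^{-|j-l|/4}$. Put $e_j=\sum_l2^{-|j-l|/4}\|\Delta_lw\|_2$. Then
$$
\sum_je_j^2\lesssim\|w\|_2^2,\qquad\|\Theta_jw\|_2\lesssim e_j,\qquad\|\Delta_{j+m}\Theta_jw\|_2\lesssim2^{-|m|/4}e_j.
$$
The first assertion follows. For the second, write the sum as $\sum_{m\in\Z}(X_m+Y_m)$, where
$$
X_m=\sum_{j=0}^N\langle b_j(u_{j+m}),\Delta_{j+m}\Theta_jw\rangle,\qquad
Y_m=\sum_{j=0}^N\langle b_j(u_j)-b_j(u_{j+m}),\Delta_{j+m}\Theta_jw\rangle.
$$
The terms of $X_m$ are martingale differences of distinct generations, so $\|X_m\|_2\lesssim2^{-|m|/4}\|w\|_2$. Since $\sum_{j\in\Z}\|u_j-u_{j+m}\|_2^2=|m|\,\|w\|_2^2$, the Cauchy--Schwarz inequality gives $\|Y_m\|_1\lesssim|m|^{1/2}2^{-|m|/4}\|w\|_2^2$. Now sum over $m$.
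\end{proof}

We will use the $\dot H^{1/4}$ seminorm
$$
[f]^2=\int_\R\|f(\cdot+\tau)-f\|_2^2\,\frac{d\tau}{|\tau|^{3/2}}.
$$
For $f\in L^2$, this equals $c\int|\xi|^{1/2}|\hat f(\xi)|^2\,d\xi$ with an absolute constant $c>0$. For $h>0$, let $j(h)$ be the integer $j$ with $2^{-j-1}<h\le2^{-j}$. Recall $Z_h$ from \eqref{Z}.

\begin{proposition}\label{square}
We have
\begin{gather}
\int_0^\infty\!\int_\R\|u^{t,h}-u_{j(h)}(t)\|_*^2\,dt\,\frac{dh}h\lesssim\|w\|_2^2,\label{sq1}\\
\int_0^\infty h^{1/2}[Z_h]^2\,\frac{dh}h\lesssim\|w\|_2^2.\label{sq2}
\end{gather}
\end{proposition}

\begin{proof}
Let $f\in L^2([0,1];V_1)$ and $l\ge0$. The function $\Delta_lf$ has mean zero on each interval $Q$ of generation $l$. So at most two such $Q$ contribute to its integral over any interval. For a partition $(P_i)$, it follows that
$$
\sum_i\Big|\int_{P_i}\Delta_lf\Big|^{3/2}\lesssim\sum_Q\sum_i\Big(\int_{Q\cap P_i}|\Delta_lf|\Big)^{3/2}\le\sum_Q\Big(\int_Q|\Delta_lf|\Big)^{3/2}\le2^{-l/2}\int_0^1|\Delta_lf|^{3/2}.
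$$
By H\"older's inequality and the triangle inequality,
$$
\|f\|_*\lesssim\Big|\int_0^1f\Big|+\sum_{l\ge0}2^{-l/3}\|\Delta_lf\|_{L^2[0,1]}.
$$
Let $\phi=\chi_{[0,1]}$ and $H=\chi_{[0,1/2]}-\chi_{[1/2,1]}$. For $g\in L^2(\R;V_1)$, the mean of $g^{t,h}$ is $\phi_h*g(t)$, and
$$
\|\Delta_l(g^{t,h})\|_{L^2[0,1]}^2=2^{-l}\sum_{i=0}^{2^l-1}|H_{2^{-l}h}*g(t-i2^{-l}h)|^2.
$$
So for any measurable $b:\R\to V_1$, Minkowski's inequality gives
\begin{equation}\label{haar}
\Big(\int_\R\|g^{t,h}-b(t)\|_*^2\,dt\Big)^{1/2}\lesssim\|\phi_h*g-b\|_2+\sum_{l\ge0}2^{-l/3}\|H_{2^{-l}h}*g\|_2.
\end{equation}
Note that $|\hat\phi(\xi)|\lesssim\min(1,|\xi|^{-1})$ and $|\hat H(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$.

To prove \eqref{sq1}, apply \eqref{haar} with $g=w$ and $b=E_{j(h)}w$, and take norms in $L^2(dh/h)$. The first term is handled by Lemma~\ref{linear} with $\psi=\phi$, integrated in $\lambda$. For the other terms, Plancherel's theorem gives $\int_0^\infty\|H_{2^{-l}h}*w\|_2^2\,dh/h\lesssim\|w\|_2^2$.

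To prove \eqref{sq2}, note that by \eqref{E1},
$$
|Z_h(t+\tau)-Z_h(t)|\lesssim\|g^{t,h}\|_*,\qquad g=w(\cdot+\tau)-w.
$$
Apply \eqref{haar} with $b=0$ and integrate in $\tau$. This gives
$$
[Z_h]\lesssim[\phi_h*w]+\sum_{l\ge0}2^{-l/3}[H_{2^{-l}h}*w].
$$
By Plancherel's theorem, $\int_0^\infty h^{1/2}[\psi_h*w]^2\,dh/h\lesssim\|w\|_2^2$ for $\psi=\phi$ and for $\psi=H$. After rescaling $h$ in each term, the square root of the left side of \eqref{sq2} is at most a constant times
$$
\Big(1+\sum_{l\ge0}2^{-l/3}2^{l/4}\Big)\|w\|_2\lesssim\|w\|_2.\qedhere
$$
\end{proof}

The last tool is a version of David's rising sun argument \cite{D84,Dbook}. We avoid having to extend a piece of a horizontal curve inside $\G$ by adding one coordinate. Enlarging the ambient space is a familiar device in the Euclidean theory \cite{DS}. Let $\G'=\G\times\R$. This is a Carnot group with first layer $V_1\times\R$, and we give it the metric $\max\{d(x,y),|\rho-\rho'|\}$ between $(x,\rho)$ and $(y,\rho')$. We identify $\G$ with $\G\times\{0\}$.

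\begin{lemma}\label{big}
Let $\Gamma\subset\G$ be an unbounded regular curve with constant $C_0$. There are $\Lambda,\theta>0$, depending only on $C_0$ and $\G$, with the following property. For all $x\in\Gamma$ and $r>0$, some $\Lambda$-directed curve $\sigma:\R\to\G'$ satisfies
$$
\cH^1\big(\Gamma\cap B(x,r)\cap\sigma(\R)\big)\ge\theta r.
$$
\end{lemma}

\begin{proof}
The set $\Gamma\cap B(x,r)$ contains a simple arc from $x$ to a point at distance $r$ from $x$. The length of this arc is its $\cH^1$ measure, so it lies in $[r,C_0r]$. After a translation and a dilation, we may assume that $x=0$ and that the length is $1$. Let $\gamma:[0,1]\to\G$ be the arc length parameterization, with control $u$ and first component $\gamma_1$. Since $r\ge C_0^{-1}$, estimate \eqref{E1} gives
$$
1\lesssim|\gamma(1)|=|\cE(u)|\lesssim\|u\|_*\le\big(2\sup|\gamma_1|\big)^{1/3}\|u\|_1^{2/3}.
$$
So there are $t_1\in[0,1]$, a unit vector $e\in V_1$ and $c=c(C_0,\G)>0$ with $\langle\gamma_1(t_1),e\rangle\ge2c$. Put
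$$
g(t)=\langle\gamma_1(t),e\rangle-ct,\qquad m(t)=\max_{[0,t]}g,\qquad F=\{t\in[0,1]:m(t)=g(t)\}.
$$
The function $m$ is nondecreasing, has Lipschitz constant $\lesssim1$, and is locally constant off the compact set $F$. Hence $c\le m(1)=\int_Fm'\lesssim|F|$.

Let $\sigma=(\gamma,m-g)$. Its control $(u,m'-g')$ is bounded by a constant $C$, and
$$
\langle u,e\rangle+(m'-g')=c+m'\ge c.
$$
So the control lies in the convex set $\{(v,\rho):|(v,\rho)|\le C,\ \langle v,e\rangle+\rho\ge c\}$. Extend $\sigma$ to $\R$ using a constant control from this set. Then $\sigma$ is $\Lambda$-directed for a suitable $\Lambda$. It agrees with $\gamma$ on $F$, and $\cH^1(\gamma(F))=|F|\gtrsim1\ge r$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-main}

Throughout this section $K$ is admissible. We first decide when the SIO is bounded on a single $\Lambda$-directed curve $\gamma$, with control $u:\R\to D$. Put $\mu=\cH^1|_{\gamma(\R)}$ and
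$$
k(t,t')=K(\gamma(t')^{-1}\gamma(t)),\qquad F_{r,R}(t)=\int_{r<|t-t'|<R}k(t,t')\,dt'.
$$
Define $\tilde F_{r,R}$ in the same way from $\tilde K$, that is, from the transpose of $k$. We record the form of the $T1$ theorem that we need.

\begin{lemma}\label{T1}
The SIO is bounded on $L^2(\mu)$ if and only if there is $C_1$ such that
\begin{equation}\label{test}
\int_I\big(|F_{r,|I|}|+|\tilde F_{r,|I|}|\big)\,dt\le C_1|I|
\end{equation}
for all dyadic intervals $I$ and all $r\in2^{\Z}$ with $r<|I|$. In that case $T_{\mu,*}$ is bounded on $L^p(\mu)$ for $1<p<\infty$, with a bound depending only on $C_1,\Lambda,K,\G,p$.
\end{lemma}

\begin{proof}
Since $\gamma$ is bi-Lipschitz, $k$ is a standard kernel on $\R$, and $\mu$ is the image of a measure with density $\simeq1$. Truncating in $|t-t'|$, sharply or smoothly, instead of in $d$ changes the operators by at most a multiple of the Hardy--Littlewood maximal function. So we may work with $k$ and Lebesgue measure.

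For $t\in I$, the function $F_{r,|I|}(t)$ differs from $\int_{|t-t'|>r}k(t,t')\chi_I(t')\,dt'$ by $O(\log(|I|/\dist(t,\partial I)))$. This error has bounded mean on $I$. The same holds for the transpose, so $L^2$ boundedness implies \eqref{test}.

Assume \eqref{test}. Changing $r$ or $R$ by a factor of at most $2$ changes $F_{r,R}$ by $O(1)$. Covering by dyadic intervals of length comparable to $R$, we get $\int_I|F_{r,R}|\lesssim|I|$ for every interval $I$ and all $r<R\le|I|$.

Let $T'$ be the operator whose kernel is $k$, smoothly truncated to $r\lesssim|t-t'|\lesssim R$. These kernels are uniformly standard, and $T'1=F_{r,R}+O(1)$. On an interval $I$, the part of $F_{r,R}$ coming from $|t-t'|>|I|$ has oscillation $O(1)$. The remaining part is $F_{r,\min(R,|I|)}$, whose absolute value has bounded mean on $I$. So $\|T'1\|_{BMO}\lesssim1$, and likewise for the transpose. If $\varphi$ is smooth, supported in $I$, and $|\varphi'|\le|I|^{-1}$, then
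$$
T'\varphi=\varphi\,F_{r,\min(R,|I|)}+O(1)\quad\text{on }I.
$$
This gives the weak boundedness property. By the theorem of David and Journ\'e \cite{DJ}, the operators $T'$ are uniformly bounded on $L^2$. Let $R\to\infty$. The $L^p$ bounds for the maximal operator then follow from Calder\'on--Zygmund theory and Cotlar's inequality \cite[Chapter I]{Stein}.
\end{proof}

Define
$$
M(u)=\sup\frac1{|I|}\int_I\Big|\sum_{j=J}^Na_j(u_j(t))\Big|\,dt,
$$
where the supremum runs over integers $J\le N$ and dyadic intervals $I$ of generation $J$. This quantity does not involve the group law.

\begin{proposition}\label{criterion}
The SIO is bounded on $L^2(\mu)$ if and only if $M(u)<\infty$. In that case $T_{\mu,*}$ is bounded on $L^p(\mu)$ for $1<p<\infty$, with a bound depending only on $M(u),\Lambda,K,\G,p$.
\end{proposition}

\begin{proof}
The kernel $\tilde K$ is admissible and has the same functions $a_j$ as $K$. By Lemma~\ref{T1}, it is therefore enough to prove that
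\begin{equation}\label{key}
\int_I\Big|F_{2^{-N-1},2^{-J}}-\sum_{j=J}^Na_j(u_j)\Big|\,dt\lesssim|I|
\end{equation}
for $I$ of generation $J\le N$. The rescaled kernels $K^r$ have the same admissibility constants as $K$, so we may take $I=[0,1)$ and $J=0$. The left side then depends only on $u|_{[-1,2]}$. We may thus assume that $u$ equals a constant $v_0\in D$ outside $[-1,2]$, so that $w=u-v_0$ has $\|w\|_2\lesssim1$. Put $r=2^{-N-1}$.

By \eqref{Z}, for $h>0$,
$$
k(t,t-h)=h^{-1}K^h(Z_h(t)),\qquad k(t,t+h)=h^{-1}\tilde K^h(Z_h(t+h)).
$$
Let $G_h=\tilde K^h(Z_h)-\tilde K^h(v_0)$, a bounded function with compact support. Then
$$
F_{r,1}(t)=\int_r^1\big(G_h(t+h)-G_h(t)\big)\frac{dh}h+\int_r^1S^h(Z_h(t))\frac{dh}h=:\mathbf I(t)+\mathbf{II}(t).
$$

We begin with $\mathbf I$. By the Cauchy--Schwarz inequality,
$$
|\hat{\mathbf I}(\xi)|^2\le\int_0^\infty\frac{|e^{ih\xi}-1|^2}{|h\xi|^{1/2}}\frac{dh}h\cdot\int_r^1|h\xi|^{1/2}|\hat G_h(\xi)|^2\frac{dh}h.
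$$
The first factor is a finite constant independent of $\xi\ne0$. The functions $\tilde K^h$ are uniformly Lipschitz on $\Omega_D$, so $[G_h]\lesssim[Z_h]$. Integrating in $\xi$ and using \eqref{sq2}, we get
\begin{equation}\label{Ibound}
\|\mathbf I\|_2^2\lesssim\int_r^1h^{1/2}[G_h]^2\frac{dh}h\lesssim1.
\end{equation}

We turn to $\mathbf{II}$. Write $h=\lambda2^{-j}$ with $\lambda\in(\frac12,1]$ and $0\le j\le N$, and let $v=u_j(t)$. The functions $S^h$ are uniformly $C^{1,1}$ on the convex set $\Omega_D$, which contains $v$ and $Z_h(t)$. Taylor's formula and Proposition~\ref{endpoint} give
$$
S^h(Z_h(t))=S^h(v)+\sum_{m=0}^{k_0}\Big\langle P_m(v)^T\nabla S^h(v),\int_0^1\theta^m(u^{t,h}(\theta)-v)\,d\theta\Big\rangle+O\big(\|u^{t,h}-v\|_*^2\big).
$$
We sum this over $j$ and integrate against $d\lambda/\lambda$. There are three contributions.

The first term contributes exactly $\sum_{j=0}^Na_j(u_j(t))$, because $S^h(v)=hS(hv)$.

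In the second term, the integral in $\theta$ equals $\Theta_jw(t)$, with $\Theta_j$ as in Lemma~\ref{linear} and $\psi(\tau)=(1-\tau)^m\chi_{[0,1]}(\tau)$. The maps $b_j(v)=P_m(v)^T\nabla S^{\lambda2^{-j}}(v)$ are bounded and Lipschitz on $D$, uniformly in $j$ and $\lambda$. Applying Lemma~\ref{linear} for each $m$ and $\lambda$ shows that this contribution is $O(1)$ in $L^1(I)$.

The error term contributes $O(1)$ in $L^1(I)$ by \eqref{sq1}. Together with \eqref{Ibound}, this proves \eqref{key}.
\end{proof}

The next lemma produces the convex functions in condition (iii). Convexity of the Bellman function requires martingales with arbitrary steps, whereas $M(u)$ involves only dyadic martingales. We cannot pass between the two by a change of time, since $a_j$ depends on $j$. Instead we imitate a general martingale by a random control.

\begin{lemma}\label{bellman}
Let $D\subset V_1\stm\{0\}$ be a closed ball, and suppose that $M_D=\sup\{M(u):u:\R\to D\text{ measurable}\}$ is finite. Then there are uniformly bounded convex functions $\Psi_j^\pm$ on $D$, $j\in\Z$, such that $\pm a_j\le\Psi_{j+1}^\pm-\Psi_j^\pm$.
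\end{lemma}

\begin{proof}
We treat the plus sign; for the other, replace $K$ by $-K$. Fix $N\in\Z$. Set $B_{N+1}=0$, and for $j\le N$ and $v\in D$ define
$$
B_j(v)=\sup_\kappa\int(a_j+B_{j+1})\,d\kappa,
$$
where $\kappa$ runs over the finitely supported probability measures on $D$ with barycenter $v$. Then $B_j$ is concave and $B_j\ge a_j+B_{j+1}$. We claim that
\begin{equation}\label{Bbound}
-M_D\le B_J\le M_D+C\qquad\text{for all }J\le N,
\end{equation}
with $C$ independent of $J$ and $N$. Granting this, put $\Psi_j^+=-\liminf_{N\to\infty}B_j$. A lower limit of concave functions is concave, so these functions have the required properties.

The lower bound in \eqref{Bbound} follows from $B_J\ge\sum_{j=J}^Na_j$ by using constant controls.

For the upper bound, fix $v\in D$ and $\ve>0$. For each $j\le N$ and $v'\in D$, choose a measure $\kappa_j(v')$ which attains the supremum defining $B_j(v')$ up to $\ve$. Fix a dyadic interval $I$ of generation $J$. We attach random labels $\xi_Q\in D$ to the dyadic intervals $Q\subset I$ of generations $J,\dots,N$. The label $\xi_I$ has law $\kappa_J(v)$. Given all labels of generations less than $j$, the labels of generation $j$ are independent, and $\xi_Q$ has law $\kappa_j(\xi_{\hat Q})$, where $\hat Q$ is the parent of $Q$. There are only finitely many outcomes.

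For $t\in I$, let $v_j(t)$ be the label of the interval of generation $j$ containing $t$. Then $(v_j(t))_{j=J}^N$ is a martingale whose law does not depend on $t$. With $v_{J-1}=v$, the choice of $\kappa_j$ gives $\E[a_j(v_j)+B_{j+1}(v_j)]\ge\E B_j(v_{j-1})-\ve$. Summing,
\begin{equation}\label{gain}
\sum_{j=J}^N\E\,a_j(v_j(t))\ge B_J(v)-(N-J+1)\ve.
\end{equation}
Moreover, the numbers $\omega_i=\E|v_i(t)-v_{i-1}(t)|^2$ satisfy $\sum_i\omega_i\le(\diam D)^2$.

Consider the random control $u$ which equals $v_N$ on $I$ and $v$ elsewhere. If $t$ lies in the interval $Q\subset I$ of generation $j\le N$, then
$$
u_j(t)-v_j(t)=\sum_{i=j+1}^N2^{j-i}\sum_{Q'\subset Q,\ |Q'|=2^{-i}}(\xi_{Q'}-\xi_{\hat Q'}).
$$
The increments on the right are pairwise orthogonal, and each has conditional mean zero given $\xi_Q$. Hence
$$
\E\big[u_j(t)-v_j(t)\,\big|\,v_j(t)\big]=0,\qquad\E|u_j(t)-v_j(t)|^2=\sum_{i=j+1}^N2^{j-i}\omega_i.
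$$
Expand $a_j$ about $v_j(t)$. The linear term has mean zero, and the $a_j$ are uniformly $C^{1,1}$ on $D$. Therefore
$$
\sum_{j=J}^N\big|\E\,a_j(u_j(t))-\E\,a_j(v_j(t))\big|\lesssim\sum_{j=J}^N\sum_{i=j+1}^N2^{j-i}\omega_i\le(\diam D)^2.
$$
For every outcome, the mean of $\sum_{j=J}^Na_j(u_j)$ over $I$ is at most $M_D$. Averaging \eqref{gain} over $t\in I$ and letting $\ve\to0$ now gives \eqref{Bbound}.
\end{proof}

We also use David's good $\lambda$ theorem \cite[Proposition 3.2, p.~60]{Dbook}. Its extension to proper metric spaces is \cite[Theorem 6.3]{FO}, of which the following is a special case.

\begin{proposition}\label{goodl}
Fix a CZ kernel on a Carnot group, and let $\Gamma$ be an unbounded $1$-regular set. Suppose there are constants $\theta$, $C$ and $C_p$, $1<p<\infty$, with the following property. For every ball $B$ centered on $\Gamma$ there is an unbounded $1$-regular set $\Gamma_B$, with constant at most $C$, such that
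\begin{enumerate}
\item $\cH^1(B\cap\Gamma\cap\Gamma_B)\ge\theta\,\cH^1(B\cap\Gamma)$, where $\theta>0$;
\item the maximal SIO has norm at most $C_p$ on $L^p(\cH^1|_{\Gamma_B})$ for every $p\in(1,\infty)$.
\end{enumerate}
Then the maximal SIO is bounded on $L^p(\cH^1|_\Gamma)$ for $1<p<\infty$. The bound depends only on $p$, the kernel, these constants and the regularity constant of $\Gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (ii) implies (i). Steps 1 and 2 show that (iii) implies (ii), and Step 3 shows that (i) implies (iii). By Proposition~\ref{semi}, we may use \eqref{sab} in place of (iii).

\medskip
\noindent\textbf{Step 1}: \eqref{sab} gives uniform bounds on $\Lambda$-directed curves, in any Carnot group.

Let $u:\R\to D$ be the control. By compactness there is $C$, depending on $\Lambda$ but not on $D$, such that the functions $\Psi_j^\pm=U^\pm_{2^{-j}}+C|\cdot|^2$ are convex on a neighborhood of $D$. They are uniformly bounded and uniformly Lipschitz there, and $\pm a_j\le\Psi^\pm_{j+1}-\Psi^\pm_j$.

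Choose a subgradient $\eta_j^\pm(t)$ of $\Psi^\pm_{j+1}$ at $u_j(t)$, constant on intervals of generation $j$. Then $|\eta_j^\pm|\lesssim1$ and
$$
\pm a_j(u_j)\le\Psi^\pm_{j+1}(u_j)-\Psi^\pm_j(u_j)\le\Psi^\pm_{j+1}(u_{j+1})-\Psi^\pm_j(u_j)-\langle\eta_j^\pm,\Delta_ju\rangle.
$$
Summing over $j$ and using both signs, we obtain
$$
\Big|\sum_{j=J}^Na_j(u_j)\Big|\lesssim1+\sum_\pm\Big|\sum_{j=J}^N\langle\eta_j^\pm,\Delta_ju\rangle\Big|.
$$
On an interval $I$ of generation $J$, the terms of each inner sum are orthogonal. So its squared $L^2(I)$ norm is $\lesssim\sum_{j\ge J}\|\Delta_ju\|_{L^2(I)}^2\le\Lambda^2|I|$. Thus $M(u)\lesssim1$. Proposition~\ref{criterion} now gives $L^p$ bounds for the maximal SIO which are uniform over all $\Lambda$-directed curves.

\medskip
\noindent\textbf{Step 2}: \eqref{sab} implies (ii).

We first extend $K$ to $\G'=\G\times\R$. Take an even $\zeta\in C_c^\infty(\R)$ with $\zeta\ge0$ and $\zeta(0)=1$, and put
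$$
K'(x,\rho)=\zeta(\rho/\|x\|)K(x),\qquad K'(0,\rho)=0\quad(\rho\ne0).
$$
The cutoff is dilation invariant, invariant under inversion and smooth on $\G'\stm\{0\}$. It vanishes near each point $(0,\rho)$ with $\rho\neq0$. So $K'$ is admissible, and $K'=K$ on $\G$. The annular integrals of $K'$ are $\zeta(\rho/|v|)A_{r,R}(v)$. Hence $K'$ satisfies \eqref{sab} with the semiconvex families $\zeta(\rho/|v|)U_r^\pm(v)$, and Step 1 applies to $K'$.

Let $\Gamma\subset\G$ be a regular curve. A bound for the maximal SIO passes to Borel subsets, by extending functions by zero. So we may take $E=\Gamma$, and we may enlarge $\Gamma$. If $\Gamma$ is bounded, attach a ray $\{x\cdot(tv):t\ge0\}$ with $x\in\Gamma$ and $v\in V_1\stm\{0\}$. The union is a regular curve with controlled constant: the upper bound holds for each of the two pieces, and the lower bound follows from connectedness. We may therefore assume that $\Gamma$ is unbounded.

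Lemma~\ref{big} and Step 1 now verify the hypotheses of Proposition~\ref{goodl} for the kernel $K'$ and the set $\Gamma\subset\G'$, with $\Gamma_B=\sigma(\R)$. Since $\G$ is isometrically embedded in $\G'$ and $K'=K$ on $\G$, this proves (ii).

\medskip
\noindent\textbf{Step 3}: (i) implies \eqref{sab}.

Let $D\subset V_1\stm\{0\}$ be a closed ball. We claim that $M_D<\infty$. If not, then for each $m\ge1$ there are a control $u^{(m)}:\R\to D$, integers $J_m\le N_m$ and a dyadic interval $I_m$ of generation $J_m$ such that
$$
\frac1{|I_m|}\int_{I_m}\Big|\sum_{j=J_m}^{N_m}a_j\big(u^{(m)}_j\big)\Big|\,dt\ge m.
$$
The left side depends only on $u^{(m)}|_{I_m}$. It is unchanged if we translate $I_m$ and $u^{(m)}$ by an integer multiple of $|I_m|$. So we may assume that the $I_m$ are disjoint. Let $u=u^{(m)}$ on $I_m$, and let $u$ be the center of $D$ elsewhere. Then $M(u)=\infty$. By Proposition~\ref{criterion}, the SIO is unbounded on the regular curve with control $u$, contrary to (i).

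Choose a locally finite smooth partition of unity $(\zeta_i)$ on $V_1\stm\{0\}$, with each $\zeta_i\ge0$ supported in the interior of a closed ball $D_i\subset V_1\stm\{0\}$. Let $\Psi^\pm_{j,i}$ be the functions given by Lemma~\ref{bellman} on $D_i$. The families $\Psi_j^\pm=\sum_i\zeta_i\Psi_{j,i}^\pm$ are semiconvex, and $\pm a_j\le\Psi^\pm_{j+1}-\Psi^\pm_j$ on $V_1\stm\{0\}$. Define
$$
U_r^\pm=\Psi_j^\pm\pm A_{r,2^{-j}}\qquad\text{for }2^{-j-1}<r\le2^{-j}.
$$
These families are semiconvex, because the added terms are locally bounded in $C^{1,1}$. Furthermore, $U_r^\pm\mp A_{r,1}=\Psi_j^\pm\mp A_{2^{-j},1}$ is nondecreasing in $j$, and hence nonincreasing in $r$. This is \eqref{sab}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $K$ is odd on $V_1$, then \eqref{cab} holds with $N_r^\pm=|\cdot|$. Now let $K$ be $-1$-homogeneous and locally $C^{1,1}$. Then $K$ is admissible. On the line $t\mapsto tv$, with $v\in V_1\stm\{0\}$, we have $F_{r,R}=A_{r,R}(v)=S(v)\log(R/r)$. If the SIO is bounded on this line, Lemma~\ref{T1} forces $S(v)=0$. So $K$ is odd on $V_1$.
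\end{proof}

\begin{remark}\label{rem-compact}
If $K$ has bounded support, it is enough to test compact curves in (i). Indeed, in Step 3 the functions $a_j$ then vanish on $D$ for all sufficiently negative $j$. So for each $m$, the terms with $j<m$ contribute a bounded amount to $M_D$. If $M_D=\infty$, we can therefore choose $J_m\ge m$ and place $I_m$ inside $[2^{-m},2^{1-m})$. By \eqref{key}, condition \eqref{test} then fails on subintervals of $[0,1]$. The proof of its necessity used only the action of the operator on $\chi_I$, evaluated on $I$. Hence the SIO is unbounded on the compact regular curve $\gamma([0,1])$.
\end{remark}

\end{document}
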